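\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bP{\mathbb P}
\def\cP{\mathcal P}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cJ{\mathcal J}
\def\cM{\mathcal M}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\fS{\mathfrak S}
\def\bfj{\mathbf j}
\def\1{{\bf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Partitions of the primes and syndetic difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the primes are partitioned into $r$ sets. We prove that for one of these sets $E$, the integers which occur infinitely often as a difference of two elements of $E$ have bounded gaps. This answers a question of Bienvenu, Griesmer, Le and L\^e. More precisely, for every $m\geq1$,
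$$
\{(h_1,\ldots,h_m)\in\Z^m:\,n,n+h_1,\ldots,n+h_m\in E\text{ for infinitely many }n\}
$$
has lower Banach density at least $\delta(m,r)>0$, where
$$
\delta(m,r)\geq\frac{1+o(1)}{(4e^\gamma r\log\log r)^m}
$$
as $r\to\infty$. This bound is best possible apart from the factor $4^m$.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that $D\subseteq\Z^m$. By a cube of side $L$ we mean a translate of $\{1,\ldots,L\}^m$. We say $D$ is {\it syndetic} if, for some $L$, it meets every cube of side $L$. When $m=1$, this just means that $D$ has bounded gaps. Clearly $D$ is syndetic if and only if its lower Banach density
$$
d_*(D):=\liminf_{L\to\infty}\ \min_{C\text{ a cube of side }L}\frac{|D\cap C|}{L^m}
$$
is positive. For $E\subseteq\N$, let
$$
\Delta_m(E)=\{(h_1,\ldots,h_m)\in\Z^m:\,n,n+h_1,\ldots,n+h_m\in E\text{ for infinitely many }n\}.
$$
A well-known combinatorial consequence of Khintchine's recurrence theorem \cite{Kh34} is that $\Delta_1(E)$ is syndetic whenever $E$ has positive upper density (see also \cite{ST79}). Hence every finite partition of $\N$ has a cell whose difference set is syndetic.

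For the set $\cP$ of all primes, even the existence of a non-zero element of $\Delta_1(\cP)$ was unknown before the work of Zhang \cite{Zh14}. Soon afterwards, Pintz \cite{Pi16} showed that $\Delta_1(\cP)$ is syndetic. Call a finite set $H\subseteq\Z$ {\it admissible} if it misses a residue class modulo every prime. Maynard \cite{Ma15} and Tao proved that if $H$ is admissible, then $n+H$ contains $\gg\log|H|$ primes for infinitely many $n$. The consequences of this theorem for the sets $\Delta_m(\cP)$ were studied by Granville, Kane, Koukoulopoulos and Lemke Oliver \cite{GKKL15} and by Huang and Wu \cite{HW17}. Very recently, Li and Ma \cite{LM26} used a sieve of Merikoski \cite{Me20} to prove that $d_*(\Delta_1(\cP))\geq1/6$.

Bienvenu, Griesmer, Le and L\^e \cite{BGLL24} investigated which subsets of $\cP$ inherit this property. They found that density is of no help here: there is a set $E\subseteq\cP$ of relative density $1$ for which $E-E$ is not syndetic \cite[Theorem B]{BGLL24}. In the positive direction, they deduced from the Maynard-Tao theorem that for any partition $\cP=E_1\cup\cdots\cup E_r$, the union
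$$
(E_1-E_1)\cup\cdots\cup(E_r-E_r)
$$
is syndetic \cite[Theorem F]{BGLL24}. But a finite union of non-syndetic sets may well be syndetic, so this says nothing about the gaps of any single $E_i-E_i$. They asked \cite[Question 7.1]{BGLL24} whether some $E_i-E_i$ must be syndetic. In this paper we shall answer their question in a sharp quantitative form.

\begin{theorem}\label{mainT}
There exist numbers $\delta(m,r)>0$ with the following property. For any partition $\cP=E_1\cup\cdots\cup E_r$, there is $1\leq i\leq r$ such that
$$
d_*\big(\Delta_m(E_i)\big)\geq\delta(m,r)
$$
for every $m\geq1$. Furthermore, for each fixed $m$,
\begin{equation}\label{deltaasym}
\delta(m,r)\geq\frac{1+o(1)}{(4e^\gamma r\log\log r)^m}
\end{equation}
as $r\to\infty$, where $\gamma$ is Euler's constant.
\end{theorem}

Since $\Delta_1(E)\subseteq E-E$, we get
\begin{corollary}
For any partition $\cP=E_1\cup\cdots\cup E_r$, at least one of the sets $E_i-E_i$ is syndetic.
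\end{corollary}

For comparison, the Maynard-Tao theorem needs an admissible set of size exponential in $r$ in order to produce two primes in the same cell. Combined with the best possible results of \cite{GKKL15,LM26}, it gives only an exponentially small lower Banach density, and only for the union of the sets $\Delta_1(E_i)$.

Let us see that (\ref{deltaasym}) can not be improved by more than the factor $4^m$. Let $P$ be the product of the primes up to $\frac12\log r$, and let $q=P\lfloor r/\phi(P)\rfloor$. Then $\phi(q)\leq r$, and $q=(e^\gamma+o(1))r\log\log r$ by Mertens' theorem. Partition the primes according to their reduced classes modulo $q$, putting the prime factors of $q$ anywhere. Every cell $E$ satisfies $\Delta_m(E)\subseteq(q\Z)^m$.

Notice also that, unlike the density, the gaps of $E_i-E_i$ can not be bounded in terms of $r$. If the cell of $p$ is determined by $\lfloor p/L\rfloor$ modulo $3$, then no $E_i-E_i$ meets $[L,2L]$.

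One might hope to prove Theorem \ref{mainT} by finding a set of integers, with density bounded below in terms of $r$, all of whose differences occur within the cells. Our second result shows that such a set need not exist.

\begin{theorem}\label{secondT}
For any $\epsilon>0$, there exist a partition $\cP=E_1\cup E_2\cup E_3$ and a set $R\subseteq\N$ such that $R$ meets $A-A$ for every $A\subseteq\N$ of upper density greater than $\epsilon$, but $R$ meets none of the sets $E_i-E_i$.
\end{theorem}

Our strategy for Theorem \ref{mainT} is as follows. Assume that every cell fails, so that each cell has its own sequence of large cubes on which its difference set is too thin. We shall construct one admissible set $H$ which tests all those cubes at once, and then run a finite version of Khintchine's argument on the primes in $n+H$, where $n$ is chosen according to Maynard's weights.

In Section 2, we show that these weights obey an upper bound sieve with the constant $4$, even after conditioning on an arbitrary event such as $n+h\in E_i$. Unconditional upper bounds for pairs of primes under Maynard's weights go back to Banks, Freiberg and Maynard \cite{BFM16}, and were used further in \cite{Me20,TZ23}. The conditional form is what gives the right power of $r$. In Section 3, we prove an inequality for the reduced residue classes, which accounts for the factor $e^\gamma\log\log r$. The set $H$ is constructed in Section 4. The two theorems are proved in Sections 5 and 6.

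Throughout the paper, $p$ denotes a prime, and $\mu$ and $\phi$ are the M\"obius and Euler functions. We write $n\sim N$ for $N\leq n\leq2N$, and $x_+$ for $\max\{x,0\}$. The symbols $\bP$ and $\E$ denote probability and expectation, and $\E_{x\in X}$ is the average over a finite set $X$. The density of $D$ in a cube $C$ is $|D\cap C|/|C|$.

\section{Maynard's sieve method with a conditional upper bound}

In this section, we shall prove the following result.

\begin{proposition}\label{sieveP}
Let $m\geq1$ and $0<\epsilon<1$. There exists $k_0(m,\epsilon)$ such that the following holds for every admissible set $H$ with $k=|H|\geq k_0(m,\epsilon)$. There is a number $\eta\geq1/(\epsilon k)$, and for each sufficiently large $N$ there is a probability measure on the integers $n\sim N$, such that:\medskip

\noindent{\rm(i)} for each $h\in H$,
$$
\big|\bP(n+h\in\cP)-\eta\big|\leq\epsilon\eta;
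$$

\noindent{\rm(ii)} if $I\subseteq H$ with $1\leq|I|\leq m$, and $\cA$ is any event on which $n+I\subseteq\cP$, then for any $\omega:\,H\setminus I\to[0,1]$,
$$
\sum_{h\in H\setminus I}\omega(h)\,\bP(\cA\text{ and }n+h\in\cP)
\leq(4+\epsilon)\eta\,\bP(\cA)\sum_{h\in H\setminus I}\omega(h)+\epsilon k\eta^{|I|+1}.
$$
\end{proposition}

Fix an admissible set $H$ with $k$ elements, and let
$$
w=\log\log\log N,\qquad W=\prod_{p\leq w}p,\qquad B=\frac{\phi(W)}{W}\log N.
$$
Choose $b$ with $(b+h,W)=1$ for all $h\in H$, and let $\sum^*$ denote the sum over $n\sim N$ with $n\equiv b\pmod W$. By a {\it test function} we mean the restriction to $[0,\infty)$ of a real smooth compactly supported function on $\R$. For a test function $f$, let $S(f)$ be the supremum of its support, and let
$$
\lambda_f(n)=\sum_{d\mid n}\mu(d)f\bigg(\frac{\log d}{\log N}\bigg).
$$
The first two parts of the next lemma are standard (cf. \cite[Lemma 4.1]{Pol14} and \cite[Appendix D]{GT10}). We include the computation since the third part depends on it.

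\begin{lemma}\label{divisorL}
To any test functions $f_1,\ldots,f_a$ with $a\geq1$ we can attach a number $c(f_1,\ldots,f_a)$ with the following properties.\medskip

\noindent{\rm(1)} Suppose that for each $h\in H$ we have fixed test functions $f_{h,1},\ldots,f_{h,a_h}$, where $a_h\geq1$, and that $\sum_{h,j}S(f_{h,j})<1$. Then as $N\to\infty$,
$$
\sideset{}{^*}\sum_n\prod_{h\in H}\prod_{j=1}^{a_h}\lambda_{f_{h,j}}(n+h)
=\bigg(\prod_{h\in H}c(f_{h,1},\ldots,f_{h,a_h})+o(1)\bigg)\frac{N}{WB^k}.
$$

\noindent{\rm(2)} $c(f_1,f_2)=\int_0^\infty f_1'(t)f_2'(t)dt$.\medskip

\noindent{\rm(3)} Let $u$ be a test function with $u(0)=1$, and write $u_T(t)=u(t/T)$. Then
$$
c(u_T,u_{T'},f_1,\ldots,f_a)\to c(f_1,\ldots,f_a)
$$
as $\max\{T,T'\}\to0$.
\end{lemma}

\begin{proof}
By Fourier inversion, each test function can be written as
\begin{equation}\label{fourier}
f(t)=\int_\R e^{-tz}\psi(\xi)d\xi,\qquad z=\sigma(1+\sqrt{-1}\,\xi),
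\end{equation}
for $t\geq0$, where $\sigma\geq1$ may be chosen freely and $\psi$ decays rapidly. Choose such representations for $f_1,\ldots,f_a$. Put $z_J=\sum_{j\in J}z_j$, and define
\begin{equation}\label{cdef}
c(f_1,\ldots,f_a)=\int_{\R^a}\prod_{\emptyset\neq J\subseteq\{1,\ldots,a\}}z_J^{(-1)^{|J|-1}}\prod_{j=1}^a\psi_j(\xi_j)d\xi_j.
\end{equation}
Since $\Re z_J\geq1$, the integral converges absolutely.

Expand the left side of (1) as a sum over the divisors $d_{h,j}\mid n+h$, and let $d_h$ be the least common multiple of $d_{h,1},\ldots,d_{h,a_h}$. Suppose that $N$ is large. If $W$ and the $d_h$ are pairwise coprime, then the number of the corresponding $n$ is $N/(W\prod_hd_h)+O(1)$. Otherwise there is no such $n$. By the assumption on the supports, the errors contribute $O(N^{1-c})$ for some $c>0$. In view of (\ref{fourier}), the main term is $N/W$ times the integral, against $\prod_{h,j}\psi_{h,j}(\xi_{h,j})d\xi_{h,j}$, of
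\begin{equation}\label{euler}
\prod_{p>w}\bigg(1+\sum_{h\in H}\ \sum_{\emptyset\neq J\subseteq\{1,\ldots,a_h\}}\frac{(-1)^{|J|}}{p^{1+z_{h,J}/\log N}}\bigg).
\end{equation}
This product is $O\big((\log N)^{O(1)}\big)$, even when all its terms are replaced by their absolute values. So we may restrict the integral to $|\xi_{h,j}|\leq\sqrt{\log N}$. For $\Re z\geq1$ and $z\ll\sqrt{\log N}$, the pole of the zeta function gives
$$
\prod_{p>w}\bigg(1-\frac1{p^{1+z/\log N}}\bigg)=(1+o(1))\frac zB.
$$
Hence in this range (\ref{euler}) equals
$$
(1+o(1))\prod_{h\in H}\prod_{J\neq\emptyset}\bigg(\frac{z_{h,J}}B\bigg)^{(-1)^{|J|-1}}.
$$
As $\sum_{J\neq\emptyset}(-1)^{|J|-1}=1$, we get (1) after extending the integral again to all $\xi_{h,j}$. The same computation with a single $h$ shows that
$$
c(f_1,\ldots,f_a)=\lim_{N\to\infty}B\sum_{(d_1\cdots d_a,W)=1}\frac{\prod_j\mu(d_j)f_j(\log d_j/\log N)}{[d_1,\ldots,d_a]}.
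$$
So (\ref{cdef}) does not depend on the representations chosen.

Part (2) follows from
$$
\frac{z_1z_2}{z_1+z_2}=\int_0^\infty z_1e^{-tz_1}\cdot z_2e^{-tz_2}dt.
$$

Let us turn to (3). Represent $u$ with $\sigma=1$, so that $\int\psi=u(0)=1$. For $T,T'\leq1$, the same $\psi$ represents $u_T$ and $u_{T'}$, with the variables $z=(1+\sqrt{-1}\,\xi)/T$ and $z'=(1+\sqrt{-1}\,\xi')/T'$. Since $\sum_{J\subseteq\{1,\ldots,a\}}(-1)^{|J|}=0$, adding these two variables multiplies the first product in (\ref{cdef}) by
$$
\prod_{Z\in\{z,z',z+z'\}}\ \prod_{\emptyset\neq J\subseteq\{1,\ldots,a\}}\bigg(\frac{Z+z_J}{Z}\bigg)^{\pm1}
$$
with suitable signs. Both $Z$ and $Z+z_J$ have real part at least $1$, so each factor is bounded by $1+|z_J|$. And each factor tends to $1$ as $\max\{T,T'\}\to0$. Thus (3) follows by dominated convergence.
\end{proof}

Let $\varpi(n)=\log n$ if $n$ is prime, and $\varpi(n)=0$ otherwise.

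\begin{lemma}\label{primeL}
Suppose that $k\geq2$ and $h_0\in H$. For $h\in H\setminus\{h_0\}$, let $f_h,g_h$ be fixed test functions with $\sum_h\big(S(f_h)+S(g_h)\big)<1/2$. Then as $N\to\infty$,
$$
\sideset{}{^*}\sum_n\varpi(n+h_0)\prod_{h\neq h_0}\lambda_{f_h}(n+h)\lambda_{g_h}(n+h)
=\bigg(\prod_{h\neq h_0}\int_0^\infty f_h'g_h'+o(1)\bigg)\frac{N\log N}{WB^k}.
$$
\end{lemma}
\begin{proof}
This is \cite[Theorem 3.5(i)]{Pol14}, together with the Bombieri-Vinogradov theorem.
\end{proof}

Now we can prove Proposition \ref{sieveP}. By smoothing a piecewise linear function, we may find a test function $g$ with
$$
g(0)=1,\qquad S(g)<\frac14,\qquad \kappa:=\int_0^\infty g'(t)^2dt\leq4+\epsilon.
$$
Choose $\tau>0$ such that
\begin{equation}\label{level}
4S(g)+(2m+2)\tau<1.
\end{equation}
Fix a test function $u$ which equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$, and let $U=\int_0^\infty u'(t)^2dt$. For $h\in H$, put
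$$
Y_h=\lambda_g(n+h)^2,\qquad Z_h=\lambda_{u_\tau}(n+h)^2.
$$
These are non-negative, and both equal $1$ when $n+h$ is prime.

We shall use a dyadic form of Maynard's weights. Let $0<\beta\leq\tau/(2m+4)$ be small and let $J$ be a large integer, both to be chosen later. Suppose that $k\geq2^{J+1}$. Put
$$
T_0=\frac\beta k,\qquad T_j=\frac\beta{2^j},\qquad\pi_j=\frac{2^j}{Jk}\qquad(1\leq j\leq J),
$$
and $\pi_0=1-\pi_1-\cdots-\pi_J>0$. Let
$$
a_j=\bigg(\frac{\pi_jT_j}{U}\bigg)^{\frac12},\qquad\eta=(a_0+a_1+\cdots+a_J)^2.
$$
Since $\pi_jT_j=\beta/(Jk)$ for $j\geq1$, we have
\begin{equation}\label{keta}
k\eta\geq\frac{J\beta}{U}.
\end{equation}
The derivative of $u_{T_j}$ is supported on $[T_j/2,T_j]$. So
\begin{equation}\label{orth}
a_ja_{j'}\int_0^\infty u_{T_j}'u_{T_{j'}}'=\begin{cases}\pi_j,&\text{if }j=j',\\0,&\text{otherwise}.\end{cases}
\end{equation}
Let $\cJ$ be the set of all $\bfj=(j_h)_{h\in H}\in\{0,\ldots,J\}^H$ with $\sum_hT_{j_h}\leq\tau$. Define
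$$
\Omega_n=\bigg(\sum_{\bfj\in\cJ}\prod_{h\in H}a_{j_h}\lambda_{u_{T_{j_h}}}(n+h)\bigg)^2.
$$
We choose $n\sim N$ with $n\equiv b\pmod W$ at random, with probability proportional to $\Omega_n$.

For $I\subseteq H$ with $|I|\leq m+2$, let
$$
\Sigma(I)=\sum_{\substack{\bfj,\bfj'\in\cJ\\ j_h=j_h'\text{ for }h\notin I}}\prod_{h\notin I}\pi_{j_h}\prod_{h\in I}a_{j_h}a_{j_h'}.
$$
If the $j_h$ are independent with the law $(\pi_0,\ldots,\pi_J)$, then $\sum_{h\notin I}T_{j_h}$ has mean at most $2\beta$. By Markov's inequality, it is at most $\tau/2$ with probability at least $1-4\beta/\tau$. In that case the conditions $\bfj,\bfj'\in\cJ$ put no restriction on the coordinates in $I$. It follows that
\begin{equation}\label{SigmaI}
\bigg(1-\frac{4\beta}\tau\bigg)\eta^{|I|}\leq\Sigma(I)\leq\eta^{|I|}.
\end{equation}
By Lemma \ref{divisorL} and (\ref{orth}),
$$
\sideset{}{^*}\sum_n\Omega_n=(\Sigma(\emptyset)+o(1))\frac N{WB^k}.
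$$

In the rest of this section, the implied constants only depend on $m$ and $\epsilon$. And $o_\beta(1)$ denotes a quantity which, for all sufficiently large $N$, is bounded by a function of $m,\epsilon,\beta$ tending to $0$ with $\beta$. In particular, this bound is independent of $J$ and $H$.

If $n+h$ is prime, then $\lambda_{u_{T_j}}(n+h)=1$ for all $j$. Since $2\tau<1/2$, Lemma \ref{primeL} and (\ref{orth}) give
$$
\sideset{}{^*}\sum_n\varpi(n+h)\Omega_n=(\Sigma(\{h\})+o(1))\frac{N\log N}{WB^k}.
$$
Thus by (\ref{SigmaI}),
\begin{equation}\label{oneprime}
\bP(n+h\in\cP)=(1+o_\beta(1))\eta.
\end{equation}
In particular, $\eta\leq2$ when $\beta$ is small.

Next, suppose that $V_h\in\{Z_h,Y_h,Y_h^2\}$ for each $h$ in a set $I'\subseteq H$. Assume that $\prod_{h\in I'}V_h$ has degree at most $m$ in the $Z_h$ and at most $2$ in the $Y_h$. Let $c_h$ be $c(u_\tau,u_\tau)$, $c(g,g)=\kappa$ or $c(g,g,g,g)$ accordingly. By (\ref{level}), Lemma \ref{divisorL} applies to each term in the expansion of $\sum^*\Omega_n\prod_{h\in I'}V_h$. The main term is the sum defining $\Sigma(I')$, with one extra factor for each $h\in I'$. This factor is $c(u_{T_{j_h}},u_{T_{j_h'}},g,g)$ if $V_h=Y_h$, and similarly in the other two cases. Since every $T_j\leq\beta$, it equals $c_h+o_\beta(1)$ by Lemma \ref{divisorL}(3). All the terms of $\Sigma(I')$ are non-negative. Hence
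\begin{equation}\label{moments}
\E\prod_{h\in I'}V_h=\bigg(\prod_{h\in I'}c_h+o_\beta(1)\bigg)\eta^{|I'|}.
\end{equation}

Let $I$, $\cA$ and $\omega$ be as in (ii), and put
$$
Z_I=\prod_{h\in I}Z_h,\qquad F=\sum_{h\in H\setminus I}\omega(h)(Y_h-\kappa\eta).
$$
According to (\ref{moments}), we have $\E Z_I\ll\eta^{|I|}$ and, for $h,h'\notin I$,
$$
\E\big(Z_I(Y_h-\kappa\eta)(Y_{h'}-\kappa\eta)\big)=\begin{cases}o_\beta(1)\eta^{|I|+2},&\text{if }h\neq h',\\ O(\eta^{|I|+1}),&\text{if }h=h'.\end{cases}
$$
So by the Cauchy-Schwarz inequality,
$$
\big(\E(Z_I|F|)\big)^2\leq\E Z_I\cdot\E(Z_IF^2)\leq\bigg(o_\beta(1)+O\bigg(\frac1{k\eta}\bigg)\bigg)k^2\eta^{2|I|+2}.
$$
Choose $\beta$ sufficiently small, then $J$ sufficiently large, and let $k_0=2^{J+1}$. In view of (\ref{keta}) and (\ref{oneprime}), we get (i), as well as $k\eta\geq1/\epsilon$ and $\E(Z_I|F|)\leq\epsilon k\eta^{|I|+1}$. Finally, since $\1_\cA\leq Z_I$, the left side of (ii) is at most
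$$
\E\bigg(\1_\cA\sum_{h\in H\setminus I}\omega(h)Y_h\bigg)\leq\kappa\eta\,\bP(\cA)\sum_{h\in H\setminus I}\omega(h)+\E(Z_I|F|).
$$
Proposition \ref{sieveP} is proved.\qed

\section{Differences of reduced residue classes}

For $y\geq2$, let
$$
\cM(y)=\exp\bigg(4y\sum_{p>y}\frac1{p^2}\bigg)\prod_{p\leq y}\bigg(1-\frac1p\bigg)^{-1}.
$$
By the estimates of Chebyshev and Mertens, $\cM(y)=(e^\gamma+o(1))\log y$. For $0<\delta<1$ and $\theta>0$, define
$$
\alpha(m,\delta,\theta)=\inf_{\substack{j\in\N\\ j\geq2}}\bigg(\frac{\cM(mj)^m}{\theta}\bigg)^j\delta^{j-1}.
$$

\begin{proposition}\label{residueP}
Suppose that $Q$ is square-free and $\cU=(\Z/Q\Z)^\times$. Let $f:\,(\Z/Q\Z)^m\to[0,1]$ have mean at most $\delta$, and for $s\in\cU$ let
$$
G_f(s)=\E_{u_1,\ldots,u_m\in\cU}f(u_1-s,\ldots,u_m-s).
$$
Then the proportion of those $s\in\cU$ with $G_f(s)>\theta$ is at most $\alpha(m,\delta,\theta)$.
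\end{proposition}

The proof uses high moments of the singular series. This device was applied to differences of primes in \cite{GKKL15}, and the case $m=1$ is close to \cite[Lemma 2.3]{LM26}. For the analogous double logarithm in the sumsets of dense sets of primes, see \cite{RR01,Mat13}.

Let $\nu=\frac{Q}{\phi(Q)}\1_\cU$. For $s_1,\ldots,s_j\in\cU$, write
$$
\fS(s_1,\ldots,s_j)=\E_{x\in\Z/Q\Z}\prod_{i=1}^j\nu(s_i+x).
$$

\begin{lemma}\label{singularL}
For any integers $y\geq j\geq2$,
$$
\E_{s_1,\ldots,s_j\in\cU}\,\fS(s_1,\ldots,s_j)^y\leq\cM(y)^{jy}.
$$
\end{lemma}
\begin{proof}
For $p\mid Q$, let $e_p$ be the number of those $i$ for which $s_i$ is congruent modulo $p$ to one of $s_1,\ldots,s_{i-1}$. By Bernoulli's inequality,
$$
\fS(s_1,\ldots,s_j)=\prod_{p\mid Q}\bigg(1-\frac{j-e_p}p\bigg)\bigg(1-\frac1p\bigg)^{-j}\leq\prod_{p\mid Q}\bigg(1-\frac1p\bigg)^{-e_p}.
$$
The $e_p$ are independent by the Chinese remainder theorem. For $p\leq y$ we simply use $e_p\leq j$. Suppose that $p>y$. Given $s_1,\ldots,s_{i-1}$, the index $i$ is counted in $e_p$ with probability at most $(j-1)/(p-1)\leq j/p$. Also
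$$
\bigg(1-\frac1p\bigg)^{-y}\leq\exp\bigg(\frac y{p-1}\bigg)\leq1+\frac{4y}p.
$$
Therefore
$$
\E\bigg(1-\frac1p\bigg)^{-ye_p}\leq\bigg(1+\frac{4jy}{p^2}\bigg)^j\leq\exp\bigg(jy\cdot\frac{4y}{p^2}\bigg).
$$
The lemma follows by multiplying over $p$.
\end{proof}

Let us prove Proposition \ref{residueP}. Let $A=\{s\in\cU:\,G_f(s)>\theta\}$, and assume that $a=|A|/|\cU|$ is positive. For $x\in(\Z/Q\Z)^m$, put
$$
\Phi(x)=\E_{s\in\cU}\1_A(s)\prod_{l=1}^m\nu(s+x_l).
$$
For any integer $j\geq2$, H\"older's inequality gives
$$
a\theta\leq\E_{s\in\cU}\1_A(s)G_f(s)=\E_xf(x)\Phi(x)\leq\delta^{1-\frac1j}\big(\E_x\Phi(x)^j\big)^{\frac1j}.
$$
By H\"older's inequality again and Lemma \ref{singularL} with $y=mj$,
$$
\E_x\Phi(x)^j=\E_{s_1,\ldots,s_j\in\cU}\1_A(s_1)\cdots\1_A(s_j)\fS(s_1,\ldots,s_j)^m\leq a^{j-1}\cM(mj)^{mj}.
$$
Thus $(a\theta)^j\leq\delta^{j-1}a^{j-1}\cM(mj)^{mj}$, which is the required bound.\qed\medskip

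Now we can define the constants in Theorem \ref{mainT}. Let $\delta(m,r)$ be the supremum of those $\delta\in(0,1)$ for which there exists $\theta>0$ with
\begin{equation}\label{deltadef}
\theta+r\alpha(m,\delta,\theta)<(4r)^{-m}.
\end{equation}

\begin{lemma}\label{deltaL}
We have $\delta(m,r)>0$ for all $m,r\geq1$, and (\ref{deltaasym}) holds.
\end{lemma}
\begin{proof}
Fix $0<\epsilon<1$. For an integer $j\geq2$, take
$$
\theta=\frac{1-\epsilon}{(4r)^m},\qquad\delta=\frac{(1-\epsilon)\theta}{\cM(mj)^m}.
$$
Then $\alpha(m,\delta,\theta)\leq(1-\epsilon)^j/\delta$. So (\ref{deltadef}) holds provided that
$$
r(4r)^{2m}(1-\epsilon)^{j-2}\cM(mj)^m<\epsilon.
$$
For fixed $m$ and $r$, this is true when $j$ is large. For fixed $m$ and sufficiently large $r$, it is true with $j=\lceil(2m+2)\epsilon^{-1}\log r\rceil$, and then $\cM(mj)=(e^\gamma+o(1))\log\log r$. Since $\epsilon$ is arbitrary, we get (\ref{deltaasym}).
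\end{proof}

\section{Constructing the admissible set}

In this section, we shall build an admissible set in $L$ steps. At each step we join several translates of the previous set, in such a way that few of the new difference vectors lie in a prescribed set.

\begin{proposition}\label{treeP}
For each $1\leq\ell\leq L$, suppose that $D_\ell\subseteq\Z^{m_\ell}$, $d_*(D_\ell)<\delta_\ell<1$ and $\theta_\ell>0$. Let $\epsilon>0$. For any sufficiently large $K$, there exist finite sets $H_0,\ldots,H_L\subseteq\Z$ and integers $t_{\ell,0}=0,t_{\ell,1},\ldots,t_{\ell,m_\ell}$ such that:\medskip

\noindent{\rm(a)} $|H_0|=K$ and $H_L$ is admissible;\medskip

\noindent{\rm(b)} $H_\ell$ is the disjoint union of the sets $t_{\ell,a}+H_{\ell-1}$, $0\leq a\leq m_\ell$;\medskip

\noindent{\rm(c)} for each $1\leq\ell\leq L$,
$$
\E_{h\in H_{\ell-1}}\big(\Gamma_\ell(h)-\theta_\ell\big)_+\leq\alpha(m_\ell,\delta_\ell,\theta_\ell)+\epsilon,
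$$
where
$$
\Gamma_\ell(h)=\E_{h_1,\ldots,h_{m_\ell}\in H_{\ell-1}}\1_{D_\ell}(t_{\ell,1}+h_1-h,\ldots,t_{\ell,m_\ell}+h_{m_\ell}-h).
$$
\end{proposition}

Let $\Pi=\prod_\ell(m_\ell+1)$. Choose an integer $M$ such that $(1+1/M)^{m_\ell}\leq1+\epsilon/2$ for all $\ell$, and choose $\zeta>0$ such that
\begin{equation}\label{zeta}
\frac{\zeta}{\delta_\ell-d_*(D_\ell)}\leq\frac1{2M\Pi^{m_\ell+1}}
\end{equation}
for all $\ell$. Given $K$, let $Q$ be the product of all primes up to a sufficiently large bound. We may assume that:\medskip

\noindent(I) every prime $p\leq K\Pi$ divides $Q$, and $\phi(Q)\geq3K^2$;\medskip

\noindent(II) each $D_\ell$ has density at least $d_*(D_\ell)-\zeta$ in every cube of side $(M+1)Q$.\medskip

\noindent Let $\cV=\{1\leq s\leq MQ:\,(s,Q)=1\}$. For $0\leq c<M$, let $I_c$ be the set of the $(M+1)Q$ integers in $\big(-(c+1)Q,(M-c)Q\big]$. We say $v\in(Q\Z)^{m_\ell}$ is {\it $\ell$-good} if $D_\ell$ has density at most $\delta_\ell$ in each of the $M$ cubes $v+I_c^{m_\ell}$. For $s\in\cV$, define
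$$
G_{\ell,v}(s)=\E_{s_1,\ldots,s_{m_\ell}\in\cV}\1_{D_\ell}(v_1+s_1-s,\ldots,v_{m_\ell}+s_{m_\ell}-s).
$$

\begin{lemma}\label{goodL}
If $v$ is $\ell$-good, then
$$
\E_{s\in\cV}\big(G_{\ell,v}(s)-\theta_\ell\big)_+\leq\alpha(m_\ell,\delta_\ell,\theta_\ell)+\frac\epsilon2.
$$
\end{lemma}
\begin{proof}
Write $m=m_\ell$, and fix $0\leq c<M$. For $x\in(\Z/Q\Z)^m$, let $f(x)$ be the proportion of the elements of $D_\ell$ among the $(M+1)^m$ points of $v+I_c^m$ congruent to $x$. Then $f$ has mean at most $\delta_\ell$. Suppose that $s\in\cV$ and $cQ<s\leq(c+1)Q$. We have $\cV-s\subseteq I_c$. Since $|\cV|=M\phi(Q)$ and $v\in(Q\Z)^m$,
$$
G_{\ell,v}(s)\leq\bigg(1+\frac1M\bigg)^mG_f(s)\leq G_f(s)+\frac\epsilon2.
$$
Those $s$ run over the reduced classes modulo $Q$ exactly once, and $G_f\leq1$. Apply Proposition \ref{residueP} and then average over $c$.
\end{proof}

\begin{lemma}\label{shiftL}
Suppose that $\cT\subseteq Q\Z$ and $|\cT|\leq\Pi$. Write $m=m_\ell$. There exist $t_0=0,t_1,\ldots,t_m\in Q\Z$ such that the sets $t_a+\cT+\cV$ are pairwise disjoint, and
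\begin{equation}\label{vtau}
(t_1+\tau_1-\tau_0,\ldots,t_m+\tau_m-\tau_0)
\end{equation}
is $\ell$-good for all $\tau_0,\ldots,\tau_m\in\cT$.
\end{lemma}
\begin{proof}
Let $\cC$ run over a sequence of cubes, with sides tending to infinity, in which the density of $D_\ell$ tends to $d_*(D_\ell)$. Choose $t=(t_1,\ldots,t_m)$ uniformly from $\cC\cap(Q\Z)^m$. The disjointness holds with probability $1-o(1)$.

Let $C$ be a fixed cube of side $(M+1)Q$. Each point of $\Z^m$ lies in exactly $(M+1)^m$ translates of $C$ by elements of $(Q\Z)^m$. So
$$
\sum_{t\in\cC\cap(Q\Z)^m}|D_\ell\cap(t+C)|=(M+1)^m|D_\ell\cap\cC|+o(|\cC|),
$$
i.e., the expected density of $D_\ell$ in $t+C$ is $d_*(D_\ell)+o(1)$. But by (II), this density is never less than $d_*(D_\ell)-\zeta$. By Markov's inequality, it exceeds $\delta_\ell$ with probability at most
$$
\frac{\zeta+o(1)}{\delta_\ell-d_*(D_\ell)}.
$$
We have at most $M\Pi^{m+1}$ cubes $C$ to consider. In view of (\ref{zeta}), all the vectors (\ref{vtau}) are $\ell$-good with probability at least $1/2-o(1)$.
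\end{proof}

We are now able to prove Proposition \ref{treeP}. Let $\cT_0=\{0\}$. For $\ell=1,\ldots,L$, apply Lemma \ref{shiftL} to $\cT_{\ell-1}$ to get $t_{\ell,0},\ldots,t_{\ell,m_\ell}$, and put
$$
\cT_\ell=\bigcup_{a=0}^{m_\ell}(t_{\ell,a}+\cT_{\ell-1}).
$$
Then choose $s_1,\ldots,s_K\in\cV$ independently and uniformly, and let
$$
H_\ell=\cT_\ell+\{s_1,\ldots,s_K\}.
$$
By (I), the $s_i$ are distinct with probability at least $2/3$. In that case (b) holds and $|H_L|=K\Pi$. Every element of $H_L$ is coprime to $Q$, so (a) also follows from (I).

It remains to check (c). Fix $\ell$, write $m=m_\ell$, and let $v$ be one of the vectors (\ref{vtau}) at the $\ell$-th step. Put
$$
\widehat G_{\ell,v}(i)=\E_{1\leq i_1,\ldots,i_m\leq K}\1_{D_\ell}(v_1+s_{i_1}-s_i,\ldots,v_m+s_{i_m}-s_i).
$$
Expand $\big(\widehat G_{\ell,v}(i)-G_{\ell,v}(s_i)\big)^2$ as an average over $2m$ indices. If these indices and $i$ are all distinct, then the term has expectation zero, as we see by conditioning on $s_i$. The other terms are bounded by $1$ and form a proportion $O_m(1/K)$. Hence
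$$
\E\big|\widehat G_{\ell,v}(i)-G_{\ell,v}(s_i)\big|\ll_mK^{-\frac12}.
$$
Also, the average of the $K$ independent variables $(G_{\ell,v}(s_i)-\theta_\ell)_+$ has variance at most $1/K$. The number of pairs $(\ell,v)$ is bounded independently of $K$ and $Q$. So by Lemma \ref{goodL} and Markov's inequality, if $K$ is sufficiently large, then with probability at least $2/3$ we have
$$
\E_{1\leq i\leq K}\big(\widehat G_{\ell,v}(i)-\theta_\ell\big)_+\leq\alpha(m_\ell,\delta_\ell,\theta_\ell)+\epsilon
$$
for all those pairs. Fix distinct $s_1,\ldots,s_K$ with this property. For $\tau_0\in\cT_{\ell-1}$, the number $\Gamma_\ell(\tau_0+s_i)$ is the average of $\widehat G_{\ell,v}(i)$ over $\tau_1,\ldots,\tau_m\in\cT_{\ell-1}$. Since $x\mapsto(x-\theta_\ell)_+$ is convex, (c) follows.\qed

\section{The proof of Theorem \ref{mainT}}

In view of Lemma \ref{deltaL}, we only need to find the cell $E_i$. Assume on the contrary that for each $1\leq i\leq r$, there exists $m_i\geq1$ such that $D_i=\Delta_{m_i}(E_i)$ satisfies $d_*(D_i)<\delta(m_i,r)$. By the definition of $\delta(m_i,r)$, we may choose $d_*(D_i)<\delta_i<1$ and $\theta_i>0$ with
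\begin{equation}\label{assumption}
\theta_i+r\alpha_i<(4r)^{-m_i},
\end{equation}
where $\alpha_i=\alpha(m_i,\delta_i,\theta_i)$. Let $m_*=\max_im_i$. In this section, the implied constants only depend on $r$ and $m_*$.

Let $0<\epsilon<1/(4r)$ be small. Put
$$
L_0=\lceil12(m_*+1)\epsilon^{-2}\rceil,\qquad L=rL_0.
$$
Extend $m_\ell,D_\ell,\delta_\ell,\theta_\ell$ to $1\leq\ell\leq L$ with the period $r$, and let $\Pi=\prod_{\ell=1}^L(m_\ell+1)$. Apply Proposition \ref{treeP} with a sufficiently large $K\geq k_0(m_*,\epsilon/\Pi)$. We get an admissible set $H=H_L$ with $k=K\Pi$ elements. Then apply Proposition \ref{sieveP} to $H$, with $m_*$ and $\epsilon/\Pi$ in place of $m$ and $\epsilon$. Thus $\eta K\geq1/\epsilon$, and the last term in Proposition \ref{sieveP}(ii) becomes $\epsilon K\eta^{|I|+1}$.

Since $H$ is finite, we may fix $N$ so large that for all $n\sim N$, all $1\leq i\leq r$ and all $h_0,\ldots,h_{m_i}\in H$,
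\begin{equation}\label{largeN}
n+h_0,\ldots,n+h_{m_i}\in E_i\quad\Longrightarrow\quad(h_1-h_0,\ldots,h_{m_i}-h_0)\in D_i.
\end{equation}
By Proposition \ref{sieveP}(i), some cell $E=E_i$ satisfies
\begin{equation}\label{rho}
\frac{1-\epsilon}r\leq\rho:=\frac1{\eta k}\sum_{h\in H}\bP(n+h\in E)\leq1+\epsilon.
\end{equation}
Below we abbreviate $m_i,D_i,\theta_i,\alpha_i$ as $m,D,\theta,\alpha$. For a non-empty $S\subseteq H$, define the random variable
$$
X(S)=\frac{|\{h\in S:\,n+h\in E\}|}{\eta|S|}.
$$

According to Proposition \ref{treeP}(b), $H$ is partitioned into translates of $H_\ell$, which we call the {\it $\ell$-blocks}. For $\ell\geq1$, each $\ell$-block $S=\tau+H_\ell$ is the disjoint union of the $(\ell-1)$-blocks
$$
S_a=\tau+t_{\ell,a}+H_{\ell-1},\qquad0\leq a\leq m_\ell,
$$
and $X(S)$ is the average of the $X(S_a)$. Let $\E_\ell$ denote the expectation over $n$ and over an independent, uniformly chosen $\ell$-block $S$. Clearly $\E_\ell X(S)=\rho$ for every $\ell$.

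The next lemma plays the role of Khintchine's theorem. Its proof is the usual pigeonhole argument for a monotone sequence of $L^2$-norms.

\begin{lemma}\label{lowerL}
There exists $1\leq\ell\leq L$ with $\ell\equiv i\pmod r$ such that $\E_\ell X(S_0)\leq\rho+\epsilon$ and
$$
\E_\ell\prod_{a=0}^mX(S_a)\geq(\rho-\epsilon)^{m+1}.
$$
\end{lemma}
\begin{proof}
Suppose that $S$ is a $0$-block. Applying Proposition \ref{sieveP}(ii) with $I=\{h\}$ and $\omega=\1_{S\setminus\{h\}}$ for each $h\in S$, we get
$$
\E X(S)^2\leq\frac{1+\epsilon}{\eta K}+(4+\epsilon)(1+\epsilon)+\epsilon\leq12.
$$
Let $e_\ell=\E_\ell X(S)^2$. Then $e_0\leq12$ and
$$
e_{\ell-1}-e_\ell=\frac1{m_\ell+1}\sum_{a=0}^{m_\ell}\E_\ell\big(X(S_a)-X(S)\big)^2\geq0.
$$
There are $L_0$ indices $\ell\equiv i\pmod r$, so one of them satisfies $e_{\ell-1}-e_\ell\leq12/L_0$. For this $\ell$, by the Cauchy-Schwarz inequality,
$$
\E_\ell\max_{0\leq a\leq m}|X(S_a)-X(S)|\leq\bigg(\frac{12(m+1)}{L_0}\bigg)^{\frac12}\leq\epsilon.
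$$
Hence $\E_\ell X(S_0)\leq\rho+\epsilon$ and $\E_\ell\min_aX(S_a)\geq\rho-\epsilon>0$. By Jensen's inequality,
$$
\E_\ell\prod_{a=0}^mX(S_a)\geq\E_\ell\Big(\min_aX(S_a)\Big)^{m+1}\geq(\rho-\epsilon)^{m+1}.
$$
\end{proof}

\begin{lemma}\label{upperL}
Suppose that $1\leq\ell\leq L$ and $\ell\equiv i\pmod r$. For every $\ell$-block $S$,
$$
\E\prod_{a=0}^mX(S_a)\leq4^m\big(\theta\,\E X(S_0)+\alpha\big)+O(\epsilon).
$$
\end{lemma}
\begin{proof}
Write $S=\tau+H_\ell$ and $K'=|H_{\ell-1}|\geq K$. For $0\leq a\leq m$ and $(h_0,\ldots,h_a)\in S_0\times\cdots\times S_a$, let $\omega_a(h_0,\ldots,h_a)$ be the average of
$$
\1_D(h_1-h_0,\ldots,h_m-h_0)
$$
over $(h_{a+1},\ldots,h_m)\in S_{a+1}\times\cdots\times S_m$. Define
$$
\Theta_a=\frac1{(\eta K')^{a+1}}\sum_{h_0\in S_0,\ldots,h_a\in S_a}\omega_a(h_0,\ldots,h_a)\,\bP(n+h_0,\ldots,n+h_a\in E).
$$
By (\ref{largeN}),
$$
\E\prod_{a=0}^mX(S_a)=\Theta_m.
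$$

Suppose that $1\leq a\leq m$, and fix $h_0,\ldots,h_{a-1}$. Apply Proposition \ref{sieveP}(ii) with $I=\{h_0,\ldots,h_{a-1}\}$ and the event $\cA=\{n+I\subseteq E\}$. Here we take $\omega(h)=\omega_a(h_0,\ldots,h_{a-1},h)$ for $h\in S_a$ and $\omega(h)=0$ otherwise, so that
$$
\sum_h\omega(h)=K'\omega_{a-1}(h_0,\ldots,h_{a-1}).
$$
Summing over the $K'^a$ choices of $h_0,\ldots,h_{a-1}$ and using $E\subseteq\cP$, we obtain
$$
\Theta_a\leq(4+\epsilon)\Theta_{a-1}+\frac{K'^a\cdot\epsilon K\eta^{a+1}}{(\eta K')^{a+1}}\leq(4+\epsilon)\Theta_{a-1}+\epsilon.
$$
On the other hand, for $h\in H_{\ell-1}$,
$$
\omega_0(\tau+h)=\Gamma_\ell(h)\leq\theta+(\Gamma_\ell(h)-\theta)_+.
$$
So by Propositions \ref{sieveP}(i) and \ref{treeP}(c),
$$
\Theta_0\leq\theta\,\E X(S_0)+(1+\epsilon)(\alpha+\epsilon).
$$
Since $\theta,\alpha\leq1$ and $\E X(S_0)\leq2$, the lemma follows.
\end{proof}

Take $\ell$ as in Lemma \ref{lowerL}, and average Lemma \ref{upperL} over the $\ell$-blocks. We get
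$$
\rho^{m+1}\leq4^m(\theta\rho+\alpha)+O(\epsilon).
$$
Dividing by $4^m\rho$ and using (\ref{rho}), we arrive at
$$
(4r)^{-m_i}\leq\theta_i+r\alpha_i+O(\epsilon).
$$
But the $r$ strict inequalities (\ref{assumption}) were fixed before $\epsilon$ was chosen. So this is impossible when $\epsilon$ is sufficiently small, whichever cell was selected in (\ref{rho}). The proof of Theorem \ref{mainT} is complete.\qed

\begin{remark}
The factor $4$ in (\ref{deltaasym}) comes only from Proposition \ref{sieveP}(ii), and any smaller constant there would replace it. We have not tried to optimize $\delta(m,r)$ for small $r$. In particular, for $m=r=1$ our bound is weaker than that of Li and Ma \cite{LM26}.
\end{remark}

\section{The proof of Theorem \ref{secondT}}

The idea is that removing the class $0$ turns the odd cycle $\Z/q\Z$ into a path, which is bipartite. Related questions on destroying the cycles of a discrete torus were studied in \cite{BKLO08}.

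Choose distinct odd primes $q_1,\ldots,q_d$ with
\begin{equation}\label{qsum}
\frac1{q_1}+\cdots+\frac1{q_d}>\frac2\epsilon,
\end{equation}
and let $Q=q_1\cdots q_d$. We identify $\Z/Q\Z$ with $\prod_j\Z/q_j\Z$. Let $V$ be the set of the vectors in $\{-1,0,1\}^d$ whose coordinates have an odd sum, and let
$$
R=\{h>Q:\,\text{there is }v\in V\text{ with }h\equiv v_j\ ({\rm mod}\ q_j)\text{ for all }j\}.
$$
For a prime $p\nmid Q$, let $x_j(p)\in\{1,\ldots,q_j-1\}$ be the residue of $p$ modulo $q_j$. Put $p$ into $E_1$ or $E_2$ according as $x_1(p)+\cdots+x_d(p)$ is odd or even. Let $E_3=\{q_1,\ldots,q_d\}$.

Evidently $R$ does not meet $E_3-E_3$. Suppose that $p,p'\in E_1\cup E_2$ and $p'-p\in R$, with the corresponding vector $v\in V$. Then $x_j(p)+v_j$ lies in $[0,q_j]$ and is not divisible by $q_j$. So it equals $x_j(p')$. Since $\sum_jv_j$ is odd, $p$ and $p'$ belong to different cells.

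Now suppose that $A\subseteq\N$ has upper density greater than $\epsilon$, and assume that $R\cap(A-A)=\emptyset$. Let $A_*$ be the set of the classes modulo $Q$ containing infinitely many elements of $A$. Then $|A_*|>\epsilon Q$, and no two elements of $A_*$ differ by a vector of $V$. Let $A^+$ and $A^-$ be the sets of those $x\in\Z^d$ which reduce to an element of $A_*$ and have an even, respectively odd, sum of coordinates. Then
\begin{equation}\label{separated}
\|x-y\|_\infty\geq2\qquad\text{for all }x\in A^+,\ y\in A^-.
\end{equation}
Using the distance given by $\|\cdot\|_\infty$, define for $x\in\R^d$
$$
F(x)=\big(1-{\rm dist}(x,A^+)\big)_+-\big(1-{\rm dist}(x,A^-)\big)_+.
$$
This function is $2$-Lipschitz with respect to $\|\cdot\|_\infty$. By Rademacher's theorem,
\begin{equation}\label{gradient}
\sum_{j=1}^d|\partial_jF(x)|\leq2
\end{equation}
for almost every $x$.

Let ${\bf e}_j$ be the $j$-th unit vector. Since $q_j$ is odd, the translation by $q_j{\bf e}_j$ interchanges $A^+$ and $A^-$. So $F(x+q_j{\bf e}_j)=-F(x)$, and
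\begin{equation}\label{line}
2|F(x)|\leq\int_0^{q_j}|\partial_jF(x+t{\bf e}_j)|dt.
\end{equation}
Both $|F|$ and $|\partial_jF|$ can be viewed as functions on the torus $\prod_j\R/q_j\Z$. By (\ref{separated}), we have $|F|\geq1/2$ on the unit cube centered at any point of $A^+\cup A^-$. Hence the mean of $|F|$ over the torus is at least $\epsilon/2$. Averaging (\ref{line}), we see that the mean of $|\partial_jF|$ is at least $\epsilon/q_j$. Then (\ref{gradient}) gives $\epsilon\sum_j1/q_j\leq2$, which contradicts (\ref{qsum}).\qed

\begin{remark}
A set $R\subseteq\N$ is called intersective if it meets $A-A$ for every $A$ of positive upper density. In \cite[Question 7.3]{BGLL24}, it is asked whether an intersective set must meet some $E_i-E_i$ for every finite partition of the primes. Theorem \ref{secondT} shows that the uniform version of this statement is false already for three cells. However, it does not settle the question itself, since our set $R$ depends on $\epsilon$.
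\end{remark}

\end{document}
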